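# A short construction of a small Radon–Nikodým compactum with a non-Radon–Nikodým image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Celis and Morawski proved that, under $\diamondsuit(\mathrm{non}(\mathcal M))$, some Radon–Nikodým compact space of weight $\aleph_1$ has a continuous image that is not Radon–Nikodým. We give a short, self-contained proof from the weaker assumption $\mathfrak b=\aleph_1$. The space is the product of a scattered compactum and a metric compactum, and the map is given by one formula. One further lemma yields an example of the optimal weight $\mathfrak b$ in ZFC.

## 1. Introduction

All spaces are Hausdorff. A metric $d$ on the underlying set of a space $K$ *fragments* $K$ if, for every $\varepsilon>0$, every nonempty subset of $K$ has a nonempty relatively open subset of $d$-diameter less than $\varepsilon$. A compact space $K$ is *Radon–Nikodým* (RN) if it is fragmented by a metric that is lower semicontinuous on $K\times K$. This is Namioka's characterization [8], which we take as the definition, as in [6].

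### Previous results

Namioka asked whether continuous images of RN compacta are RN. Avilés [1] proved that such an image is RN if its weight is less than the bounding number $\mathfrak b$. Avilés and Koszmider [2] constructed a counterexample of weight $\mathfrak c$ and asked whether $\mathfrak b$ is the optimal weight. Martínez-Celis and Morawski then proved the following, using a parametrized diamond of Moore, Hrušák and Džamonja [7].

**Theorem A** ([6]). *Under $\diamondsuit(\mathrm{non}(\mathcal M))$ there is an RN compact space of weight $\aleph_1$ with a continuous image that is not RN.*

Their proof, the only one we know of, has four parts:

1. An almost disjoint family is built by transfinite recursion, with the diamond applied to a Borel coding of the construction.
2. Two spaces are obtained from it by the resolution construction of [2].
3. The first is shown to be RN by means of a Reznichenko metric and theorems of Namioka and Arvanitakis on quasi-RN compacta.
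4. The second is shown not to be RN.

### What is new

We prove Theorem A in the following stronger form.

**Theorem B.** *If $\mathfrak b=\aleph_1$, there are a scattered compact space $S$ and a compact metric space $M$ such that $S\times M$ is RN, has weight $\aleph_1$, and has a continuous image of weight $\aleph_1$ that is not RN.*

The complete proof, including the deduction of Theorem A, is in Sections 2 and 3. It uses only textbook facts. There are two simplifications.

* **A product replaces the resolutions.** A scattered compactum times a metric compactum is RN by a direct check. This removes parts 2 and 3 above, together with the theorems they rely on.
* **Nothing is guessed.** We need only bound the lengths of certain finite sequences, not predict the sequences. We also attach to each countable limit ordinal a whole tower of ladders, instead of one well-chosen ladder. An explicit formula then replaces part 1.

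Section 4, which is not needed for Theorems A and B, removes the set-theoretic hypothesis.

**Theorem C** (ZFC). *There is a scattered compact space $S$ such that the RN compact space $S\times 2^{\mathbb N}$ has weight $\mathfrak b$ and has a continuous image of weight $\mathfrak b$ that is not RN.*

This answers the question of Avilés and Koszmider, and also Question 1 of [6].

### Borrowed ideas

We refute the RN property as in [2, Proposition 4.3]: find close pairs by fragmentation, pass to a limit, and add up the distances along a subdivided interval. Ladders on $\omega_1$ are also used in [2], under $\diamondsuit$. Scattered spaces built from towers go back to Franklin and Rajagopalan [5]. Section 4 adapts a device from the almost disjoint refinement theorem of Balcar and Vojtáš [3].

## 2. Towers

Let $\mathbb N=\{1,2,\dots\}$. We write $U\subseteq^*V$ if $U\setminus V$ is finite, and $f\le^*g$ if $f(n)\le g(n)$ for all but finitely many $n$. The cardinal $\mathfrak b$ is the least size of a $\le^*$-unbounded subset of $\mathbb N^{\mathbb N}$. It is regular and uncountable.

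Fix a $\le^*$-increasing unbounded sequence $(f_\alpha)_{\alpha<\mathfrak b}$. To obtain one, let $f_\alpha$ dominate its predecessors and the $\alpha$-th member of an unbounded family of size $\mathfrak b$. Such a sequence has the following property.

> **(U)** For each $h\in\mathbb N^{\mathbb N}$ and all sufficiently large $\alpha<\mathfrak b$, we have $f_\alpha(n)\ge h(n)$ for infinitely many $n$.

**Lemma 1.** *Let $D_1\supseteq D_2\supseteq\cdots$ be countable sets. There are sets $U_\alpha\subseteq D_1$, for $\alpha<\mathfrak b$, such that:*

* (a) *$U_\alpha\subseteq^*U_\beta$ whenever $\alpha<\beta$;*
* (b) *$U_\alpha\subseteq^*D_i$ for all $\alpha$ and $i$;*
* (c) *if $G\cap D_i$ is infinite for every $i$, then $G\cap U_\alpha$ is infinite for all sufficiently large $\alpha$.*

*Proof.* Fix an injection $e:D_1\to\mathbb N$ and put
$$U_\alpha=\bigcup_{i\in\mathbb N}\{a\in D_i: e(a)\le f_\alpha(i)\}.$$
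Each term of the union is finite, which gives (a) and (b). For (c), choose distinct points $a_i\in G\cap D_i$ and apply (U) to $h(i)=e(a_i)$. ∎

A *tower system* consists of a set $B$, functions $g_b\in\mathbb N^{\mathbb N}$ for $b\in B$, and sets $U_{b,\alpha}\subseteq\omega_1$ for $b\in B$ and $\alpha<\mathfrak b$, such that:

* **(T1)** $U_{b,\alpha}\subseteq^*U_{b,\beta}$ whenever $\alpha<\beta$.
* **(T2)** $U_{b,\alpha}\cap U_{c,\beta}$ is finite whenever $b\ne c$.
* **(T3)** Given uncountable sets $G_1,G_2,\dots\subseteq\omega_1$ and $h\in\mathbb N^{\mathbb N}$, there are $b$ and $\alpha$ such that $G_n\cap U_{b,\alpha}$ is infinite for every $n$, and $g_b(n)\ge h(n)$ for infinitely many $n$.

**Lemma 2.** *If $\mathfrak b=\aleph_1$, there is a tower system with $|B|=\aleph_1$.*

*Proof.* Let $B$ be the set of nonzero countable limit ordinals. For $\delta\in B$, put $g_\delta=f_\delta$ and choose $\delta_1<\delta_2<\cdots$ with supremum $\delta$. Let $(U_{\delta,\alpha})_{\alpha<\mathfrak b}$ be given by Lemma 1 for $D_i=[\delta_i,\delta)$. Then (T1) holds. If $\gamma<\delta$ are in $B$, then $U_{\gamma,\beta}\subseteq\gamma$, while $U_{\delta,\alpha}\cap\gamma$ is finite by (b). This proves (T2).

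For (T3), the common limit points of the sets $G_n$ form a closed unbounded subset of $\omega_1$. By (U), one of them, $\delta$, satisfies $f_\delta(n)\ge h(n)$ infinitely often. Every set $G_n\cap[\delta_i,\delta)$ is infinite. By (c), since there are only countably many $n$, a sufficiently large $\alpha$ makes all the sets $G_n\cap U_{\delta,\alpha}$ infinite. ∎

## 3. The space and the map

Fix a tower system and put $I=B\times\mathfrak b$. For $a\in\omega_1$, define $x_a\in\{0,1\}^I$ by
$$x_a(b,\alpha)=1\iff a\in U_{b,\alpha}.$$
Let $S$ be the closure of $\{x_a:a\in\omega_1\}$ in $\{0,1\}^I$. Let
$$M=[0,1]\times(\mathbb N\cup\{\infty\})\times2^{\mathbb N},$$
where $\mathbb N\cup\{\infty\}$ is the one-point compactification of $\mathbb N$. For $b\in B$, define $q_b:M\to[0,2]$ by
$$q_b(t,n,z)=t+\frac{z(g_b(n))}{n},\qquad q_b(t,\infty,z)=t.$$
This function is continuous, because the added term is continuous for each fixed $n$ and lies in $[0,1/n]$. We therefore have a continuous map
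$$\pi:S\times M\to[0,2]^I,\qquad \pi(x,m)(b,\alpha)=q_b(m)\,x(b,\alpha).$$
Let $K=\pi[S\times M]$.

**Proposition 3.** *$S$ is scattered and $S\times M$ is RN.*

*Proof.* Let $x$ be a non-isolated point of $S$. Every neighbourhood of $x$ contains $x_a$ for infinitely many $a$. So if $x(b,\alpha)=1$, then (T1) gives $x(b,\beta)=1$ for all $\beta>\alpha$, and (T2) gives $x(c,\beta)=0$ for all $c\neq b$ and all $\beta$. Thus $x$ is either $0$ or the indicator function $y_{b,\alpha}$ of a set $\{b\}\times[\alpha,\mathfrak b)$.

Let $C\subseteq S$ be nonempty. If $C$ contains an isolated point of $S$, or if $C=\{0\}$, then $C$ has an isolated point. Otherwise $C$ contains some $y_{b,\alpha}$. Take $\alpha$ least for this $b$. Then $y_{b,\alpha}$ is the only $x\in C$ with $x(b,\alpha)=1$, so it is isolated in $C$. Hence $S$ is scattered.

Let $\rho$ be a compatible metric on $M$. Define the distance between $(x,m)$ and $(x',m')$ to be $\rho(m,m')$ if $x=x'$, and $\rho(m,m')+1$ otherwise. This metric is the sum of a continuous function and the indicator of an open set, so it is lower semicontinuous. Given a nonempty $C\subseteq S\times M$, choose $(x,m)\in C$ with $x$ isolated in the projection of $C$ to $S$. Then
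$$C\cap\big(\{x\}\times\{m':\rho(m,m')<\varepsilon/3\}\big)$$
is nonempty, relatively open in $C$, and of diameter less than $\varepsilon$. ∎

**Proposition 4.** *$K$ is not RN.*

*Proof.* Suppose that a lower semicontinuous metric $d$ fragments $K$.

*Step 1: close pairs.* Fix $a\in\omega_1$ and $n\in\mathbb N$. For each $j\in\{0,\dots,n-1\}$, apply fragmentation to the range of the continuous map
$$2^{\mathbb N}\to K,\qquad z\mapsto\pi\big(x_a,(j/n,n,z)\big).$$
We get a nonempty basic open set $V_j\subseteq2^{\mathbb N}$ whose image has $d$-diameter less than $1/n^2$. Choose $k(a,n)\in\mathbb N$ larger than all the coordinates on which $V_0,\dots,V_{n-1}$ depend.

If $b\in B$ satisfies $g_b(n)\ge k(a,n)$, then $z(g_b(n))$ takes both values $0$ and $1$ on each $V_j$. So for each $j<n$ there are $m,m'\in M$ with
$$q_b(m)=\frac jn,\qquad q_b(m')=\frac{j+1}n,\qquad d\big(\pi(x_a,m),\pi(x_a,m')\big)<\frac1{n^2}.\tag{1}$$

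*Step 2: choosing a coordinate.* For each $n$, choose $h(n)$ such that
$$G_n=\{a\in\omega_1:k(a,n)=h(n)\}$$
is uncountable. Let $b$ and $\alpha$ be given by (T3). The compact set
$$F=\{y\in K:y(b,\alpha)=1\}$$
does not contain the point $0$, which lies in $K$ because $\pi(x,(0,\infty,z))=0$. The lower semicontinuous function $d(0,\cdot)$ is positive on $F$, so it is bounded below on $F$ by some $\varepsilon>0$. By (T3), we can fix $n>1/\varepsilon$ with $g_b(n)\ge h(n)$.

*Step 3: passing to the limit.* Take a free ultrafilter on the infinite set $A=G_n\cap U_{b,\alpha}$. All limits below are along this ultrafilter. Put $x=\lim_a x_a$, so that $x(b,\alpha)=1$.

Suppose that points $m_a\in M$ satisfy $q_b(m_a)=t$ for all $a\in A$. Then
$$\lim_a\pi(x_a,m_a)=tx.\tag{2}$$
Indeed, at a coordinate $(b,\beta)$ we have $\pi(x_a,m_a)(b,\beta)=t\,x_a(b,\beta)$. At a coordinate $(c,\beta)$ with $c\ne b$, both sides of (2) vanish, since by (T2) we have $x_a(c,\beta)=0$ for all but finitely many $a\in A$.

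Fix $j<n$. Every $a\in A$ has $k(a,n)=h(n)\le g_b(n)$, so we can choose $m_a,m'_a$ as in (1). By (2), the points $\frac jn x$ and $\frac{j+1}n x$ belong to $K$, and lower semicontinuity gives
$$d\Big(\frac jn\,x,\ \frac{j+1}n\,x\Big)\le\frac1{n^2}.$$
Summing over $j<n$ yields $d(0,x)\le1/n<\varepsilon$. But $x\in F$, a contradiction. ∎

**Proof of Theorem B.** Apply Propositions 3 and 4 to the system of Lemma 2. Since $|I|=\aleph_1$, both $S\times M$ and $K$ have weight at most $\aleph_1$. If either had countable weight, $K$ would be metrizable, and any compatible metric would show that $K$ is RN. ∎

**Proof of Theorem A.** It suffices to recall why $\diamondsuit(\mathrm{non}(\mathcal M))$ implies $\mathfrak b=\aleph_1$. The principle says that, for every Borel assignment $\Phi$ of meager $F_\sigma$ subsets of $\mathbb N^{\mathbb N}$ to elements of $2^{<\omega_1}$, there is $\Delta:\omega_1\to\mathbb N^{\mathbb N}$ such that
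$$\{\alpha<\omega_1:\Delta(\alpha)\notin\Phi(\gamma\restriction\alpha)\}$$
is stationary for every $\gamma\in2^{\omega_1}$. (In [6] it is stated for a homeomorphic copy of $\mathbb N^{\mathbb N}$.)

Fix a Borel surjection $r:2^\omega\to\mathbb N^{\mathbb N}$. Let $\Phi(\sigma)$ be the meager set $\{f:f\le^*r(\sigma\restriction\omega)\}$ if $\sigma$ has infinite length, and $\emptyset$ otherwise. Given $h\in\mathbb N^{\mathbb N}$, take $\gamma$ with $r(\gamma\restriction\omega)=h$. Then $\Delta(\alpha)\not\le^*h$ for some $\alpha$. So the range of $\Delta$ is unbounded, and $\mathfrak b=\aleph_1$. ∎

## 4. The optimal weight in ZFC

Propositions 3 and 4 hold for every tower system. If $\mathfrak b>\aleph_1$, the construction of Lemma 2 gives too few towers for the functions $g_b$ to be unbounded. A second application of Lemma 1 produces $\mathfrak b$ towers from each of them.

**Lemma 5** (ZFC). *There is a tower system with $|B|=\mathfrak b$.*

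*Proof.* For each nonzero countable limit ordinal $\delta$, choose $\delta_i$ as before, and let $(W_{\delta,\mu})_{\mu<\mathfrak b}$ be given by Lemma 1 for the sets $[\delta_i,\delta)$. Thus $W_{\delta,\mu}\subseteq\delta$, and $W_{\delta,\mu}\cap\gamma$ is finite for every $\gamma<\delta$.

Let $B$ consist of the pairs $b=(\delta,\lambda)$, where $\delta$ is as above and $\lambda<\mathfrak b$ has cofinality $\omega$. For such a pair, put $g_b=f_\lambda$ and choose $\lambda_1<\lambda_2<\cdots$ with supremum $\lambda$. Let $(U_{b,\alpha})_{\alpha<\mathfrak b}$ be given by Lemma 1 for the sets
$$D^b_i=W_{\delta,\lambda}\setminus(W_{\delta,\lambda_1}\cup\dots\cup W_{\delta,\lambda_i}).$$

Then (T1) holds. Each $U_{b,\alpha}$ is contained in $W_{\delta,\lambda}$, which gives (T2) for pairs with different $\delta$, as in Lemma 2. It also has finite intersection with $W_{\delta,\mu}$ for every $\mu<\lambda$, which gives (T2) for pairs with the same $\delta$.

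For (T3), let $G_n$ and $h$ be given. Let $C$ be the closed unbounded set of common limit points of the $G_n$ in $\omega_1$, and fix a limit point $\delta<\omega_1$ of $C$. For all $\mu$, $n$ and $i$, the set
$$(G_n\setminus W_{\delta,\mu})\cap[\delta_i,\delta)$$
is infinite. To see this, take $\gamma\in C$ with $\delta_i<\gamma<\delta$. Then $G_n\cap[\delta_i,\gamma)$ is infinite, whereas $W_{\delta,\mu}\cap\gamma$ is finite.

By Lemma 1(c), and since $\mathfrak b$ has uncountable cofinality, we can therefore choose $\mu_1<\mu_2<\cdots$ below $\mathfrak b$ such that
$$G_n\cap(W_{\delta,\mu_{k+1}}\setminus W_{\delta,\mu_k})\quad\text{is infinite for all }n,k.$$
We start with $\mu_1$ beyond the threshold that (U) provides for $h$. Put $\lambda=\sup_k\mu_k$ and $b=(\delta,\lambda)\in B$. Then $g_b(n)\ge h(n)$ for infinitely many $n$.

Given $i$, choose $k$ with $\mu_k\ge\lambda_i$. Then $W_{\delta,\mu_{k+1}}\setminus W_{\delta,\mu_k}\subseteq^*D_i^b$. Hence $G_n\cap D^b_i$ is infinite for all $n$ and $i$. By Lemma 1(c), a sufficiently large $\alpha$ makes all the sets $G_n\cap U_{b,\alpha}$ infinite. ∎

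**Proof of Theorem C.** Construct $S$ and $K$ from the system of Lemma 5. The compact metric space $M$ is a continuous image of $2^{\mathbb N}$, so the non-RN space $K$ is a continuous image of $S\times2^{\mathbb N}$. The proof of Proposition 3 applies to any compact metric factor, so $S\times2^{\mathbb N}$ is RN. Finally, writing $w$ for weight,
$$\mathfrak b\le w(K)\le w(S\times2^{\mathbb N})\le|I|=\mathfrak b,$$
where the first inequality is the theorem of Avilés [1] stated in the introduction. ∎

Thus $\mathfrak b$ is the least weight of an RN compactum with a non-RN continuous image, and the conclusion of Theorem A is *equivalent* to $\mathfrak b=\aleph_1$. In particular it holds in the random real model, where $\mathfrak b=\aleph_1<\mathrm{non}(\mathcal M)$ (see [4]). This gives a positive answer to [6, Question 1], which asks whether that conclusion is consistent with $\mathrm{non}(\mathcal M)>\aleph_1$.

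## References

[1] A. Avilés, *Radon–Nikodým compact spaces of low weight and Banach spaces*, Studia Math. 166 (2005), 71–82.

[2] A. Avilés and P. Koszmider, *A continuous image of a Radon–Nikodým compact space which is not Radon–Nikodým*, Duke Math. J. 162 (2013), 2285–2299.

[3] B. Balcar and P. Vojtáš, *Almost disjoint refinement of families of subsets of $N$*, Proc. Amer. Math. Soc. 79 (1980), 465–470.

[4] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory, Springer, 2010, 395–489.

[5] S. P. Franklin and M. Rajagopalan, *Some examples in topology*, Trans. Amer. Math. Soc. 155 (1971), 305–314.

[6] A. Martínez-Celis and A. Morawski, *A small Radon–Nikodým compact space from a parametrized diamond*, arXiv:2504.09351 (2025).

[7] J. T. Moore, M. Hrušák and M. Džamonja, *Parametrized $\diamondsuit$ principles*, Trans. Amer. Math. Soc. 356 (2004), 2281–2306.

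[8] I. Namioka, *Radon–Nikodým compact spaces and fragmentability*, Mathematika 34 (1987), 258–281.
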